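# Rigidity of compactified universal Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modular compactifications of the universal Jacobian over $\overline{\mathcal M}_{g,n}$ have no infinitesimal deformations, apart from one smoothable compactification for $g=1$ and each $n\ge2$. We also show that Caporaso's projective variety $\overline P_{d,g}$ is rigid for every $d$ and every $g\ge 4$.

## 1. Introduction

In this paper we compute the first order deformations of all compactified universal Jacobians over $\mathbb C$.

An informal principle of Kapranov, recorded in [Ha], predicts that moduli spaces of one-dimensional objects are rigid. Hacking [Ha] proved that the stack $\overline{\mathcal M}_{g,n}$ is rigid. He also proved that, leaving aside four pairs $(g,n)$, its coarse space has no locally trivial deformations. We settle the next case of the principle, that of a curve together with a line bundle. We know of no earlier result on it in genus at least two.

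There are many compactifications to consider. The first was Caporaso's variety $\overline P_{d,g}$ [Ca]. The associated Artin stacks were described in every degree by Melo [Me1]. Fine compactifications over $\overline{\mathcal M}_{g,n}$ were built by Kass and Pagani [KP] and by Melo [Me2]. Fava, Pagani and Viviani [FPV] classified all modular compactifications and determined when two are isomorphic over $\overline{\mathcal M}_{g,n}$. Viviani [Vi] showed that some are not projective.

Each compactification comes in four forms,
$$\mathcal J\longrightarrow\mathcal P\longrightarrow X\longrightarrow Y.$$
Here $\mathcal J$ is a stack of sheaves, $\mathcal P$ is its $\mathbb G_m$-rigidification, $X$ is its good moduli space relative to $\overline{\mathcal M}_{g,n}$, and $Y$ is the coarse space of the Deligne–Mumford stack $X$.

Our main result is Theorem 3.5. It says that **$X$ is rigid for all $g\ge2$, all $n$, and every degree and stability condition.** In genus one the only exception is the Weierstrass model over $\overline{\mathcal M}_{1,n}$ with $n\ge 2$. Its space of first order deformations has dimension one. We allow arbitrary deformations, not only locally trivial ones. This matters because $X$ may have transversal threefold nodes, which are locally smoothable.

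In section 2 we treat locally trivial deformations. We follow Hacking's division of the problem into a logarithmic part and a boundary part, and we use his vanishing theorems. In section 3 we show that the remaining deformations are detected over vine curves with two nodes, where we can compute. Reduction to vine curves is a known device in this subject; see [Me1, §2.2] and [FPV].

In the last section we prove that **$\mathcal J$ and $\mathcal P$ are always rigid** (Theorem 4.1) and that **$Y$ is rigid if $g\ge2$ and $g+n\ge4$** (Theorem 4.3). The latter covers $\overline P_{d,g}$ for $g\ge4$. We do not treat the remaining coarse spaces.

### 1.1. Preliminaries and notation

We assume $2g-2+n>0$ and $g\ge1$.

#### 1.1.1. Deformations

First order deformations of a normal Deligne–Mumford stack or algebraic space $X$ are classified by $\operatorname{Ext}^1(\Omega_X,\mathcal O_X)$. For a smooth Artin stack they are classified by $H^1$ of the tangent complex [Ao]. *Rigid* means that the relevant group vanishes.

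Put $\mathcal T^1=\mathcal Ext^1(\Omega_X,\mathcal O_X)$. There is an exact sequence
$$0\to H^1(X,T_X)\to \operatorname{Ext}^1(\Omega_X,\mathcal O_X)\to H^0(X,\mathcal T^1).\tag{1.1}$$
Let $U\subset X$ be smooth and open. By local cohomology, the restriction
$$\operatorname{Ext}^1(\Omega_X,\mathcal O_X)\to H^1(U,T_U)\tag{1.2}$$
is injective if $\mathcal O_X$ has depth at least $2$ along $X\setminus U$, and bijective if this depth is at least $3$. This method goes back to Schlessinger [Sc].

#### 1.1.2. Stable curves

Write $M=\overline{\mathcal M}_{g,n}$, with boundary $\Delta$ and universal curve $\pi:\mathcal C=\overline{\mathcal M}_{g,n+1}\to M$. Let $\omega_{\log}$ be $\omega_\pi$ twisted by the markings. The Hodge bundle $\mathbb E=\pi_*\omega_\pi$ is nef, and we put $\lambda=\det\mathbb E$.

Let $\Delta^+$ be the stack of stable curves with a chosen branch of a node. It is an étale double cover of the normalization of $\Delta$. Its components are $\overline{\mathcal M}_{g-1,n+2}$ and, for separating nodes, products of two stacks of stable curves. Let $N_\Delta$ be the normal bundle of $\Delta^+\to M$. We use the following facts.

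* **(A)** $H^1(M,T_M(-\log\Delta))=H^2(\mathcal C,\omega_{\log}^{-1})=0$ [Ha, §3].
* **(B)** On each component $B$ of $\Delta^+$, the bundle $N_\Delta^{-1}$ is nef and big, and $H^i(B,N_\Delta)=0$ for $i<\dim B$ [Ha, §4].
* **(C)** $H^2(M,\mathcal O_M)=0$ for all $(g,n)$, because $H^2(M,\mathbb Q)$ is spanned by divisor classes [AC].
* **(D)** If $g+n\ge4$, the general curve has no automorphisms. The only divisor of curves with automorphisms is the divisor $\Delta_1$ of curves with an unmarked elliptic tail [Ha, §5].

#### 1.1.3. Direct images

Let $h:V\to B$ be proper, surjective and representable, with $B$ smooth and $V$ having rational singularities. Suppose that, off a normal crossing divisor, $h$ is smooth and projective with connected fibers of dimension $r$ and unipotent local monodromies.

By Kollár [Ko, Theorem 2.6] (see also [Na]), the sheaves $R^ih_*\mathcal O_V$ and $R^ih_*\omega_{V/B}$ are locally free. The first is $\mathrm{Gr}_F^0$ of the canonical extension of the $i$-th cohomology of the smooth fibers. The second is $F^r$ of the canonical extension of their $(r+i)$-th cohomology.

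The theorem is stated for projective morphisms of smooth varieties. Our version follows by applying Chow's lemma and resolution over étale charts of $B$. These operations do not change the direct images, since the singularities are rational.

### 1.2. Compactified universal Jacobians

**Definition 1.1** ([FPV]). A *compactified universal Jacobian stack* is an open substack $\mathcal J$ of the stack of pairs $(C,I)$ that admits a proper relative good moduli space $f:X\to M$. Here $C\in M$, and $I$ is torsion-free of rank one and fixed Euler characteristic $\chi$. We call $X$ a *compactified universal Jacobian space*.

A *vine curve* is a stable curve with two smooth components. By [FPV, Theorem A], $\mathcal J$ is defined by inequalities $\chi(I_Q)\ge\sigma(Q)$. Here $Q$ runs over the connected subcurves with connected complement $Q^c$, and $I_Q$ is the restriction modulo torsion. The integer $\sigma(Q)$ depends only on the genus of $Q$, its markings and $\#(Q\cap Q^c)$.

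One has $\sigma(Q)+\sigma(Q^c)\in\{\chi,\chi+1\}$, and the corresponding vine type is *degenerate* when the sum is $\chi$. If a curve has three smooth components that meet pairwise and are all of degenerate type, the three values of $\sigma$ add up to $\chi$. Up to isomorphism, $X$ depends only on $\chi$ and on the values of $\sigma$ on types with at least two nodes [FPV, §5].

**Example 1.2.** Let $n=0$. The stack of balanced line bundles of degree $d$ on quasistable curves is such a stack $\mathcal J$ [EP]. Its rigidification is the quotient stack of Caporaso's GIT construction [Me1, §§3–4]. Thus $Y=\overline P_{d,g}$.

### 1.3. Local structure

We recall the description in [CMKV]; see [Vi, §2] for the present generality.

Let $(C,I)$ be a closed point of $\mathcal J$, and let $S$ be the set of nodes where $I$ is not free. Let $\Gamma$ be the graph whose edges are $S$ and whose vertices are the connected components of the normalization of $C$ at $S$. Orient $\Gamma$. The miniversal deformation ring of $(C,I)$ is the completion of
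$$R=\mathbb C[\,x_e,y_e\ (e\in S),\ \ t_e\ (e\notin S),\ \ z_1,\dots,z_r\,].$$
The smoothing parameter of a node $e\in S$ is $t_e=x_ey_e$. The coordinates on $M$ other than the $t_e$ are among the $z_j$.

The torus $\operatorname{Aut}(I)=\mathbb G_m^{V(\Gamma)}$ acts on $x_e$ by the ratio of the scalars at the two ends of $e$, and on $y_e$ by the inverse ratio. It fixes the other variables. Formally locally, $X$ is $\operatorname{Spec}R^{\operatorname{Aut}(I)}$. A monomial $\prod x_e^{a_e}y_e^{b_e}$ is invariant exactly when $a-b\in H_1(\Gamma,\mathbb Z)$.

**Remark 1.3.** Put $D=f^{-1}(\Delta)$. The description has the following consequences.

1. The pair $(X,D)$ is toroidal. Hence $X$ and the normalization $\widetilde D$ of $D$ are Cohen–Macaulay with rational singularities, and $T_X(-\log D)$ is locally free. The morphism $f$ is flat with reduced fibers, because this holds for $R$ and passes to invariants.

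2. If $e$ is a bridge of $\Gamma$, then $a_e=b_e$, so $t_e$ is the coordinate of a smooth factor. Otherwise $e$ lies on a cycle, and $a_e$, $b_e$ are the valuations of two distinct toric divisors. Loops also contribute smooth factors.

3. Let $X'\subset X$ be the union of the toroidal strata of codimension at most $4$. The stratum through $(C,I)$ has codimension at least $|S|+b_1(\Gamma)$. So, at a point of $X'$, deleting loops and contracting bridges turns $\Gamma$ into a point or a cycle of length $m\in\{2,3\}$. In the first case $X$ is smooth. In the second, $\Gamma$ has no loops, and $X$ is the hypersurface
$$uv=t_1\cdots t_m\tag{1.3}$$
in a space smooth over $M$. The $t_i$ are the parameters of the nodes in the cycle.

In particular $Z=\operatorname{Sing}X$ has codimension at least $3$. The general point of a component of codimension $3$ lies over a general vine curve with two nodes of some type. We put $U=X\setminus Z$.

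## 2. Locally trivial deformations

### 2.1. Logarithmic vector fields

**Lemma 2.1.** *There is an exact sequence*
$$0\to f^*\mathbb E^\vee\to T_X(-\log D)\to f^*T_M(-\log\Delta)\to0.\tag{2.1}$$
*Moreover, $\omega_X=f^*(\omega_M\otimes\lambda)$ and $R^if_*\mathcal O_X=\bigwedge^i\mathbb E^\vee$.*

*Proof.* In a toric chart the $t_e$ are independent characters, so the map on the right is surjective. Its kernel $K$ is a vector bundle of rank $g$.

The relative generalized Jacobian acts on $X$ by tensor product, and its Lie algebra is $\mathbb E^\vee$. This gives a map $\alpha:f^*\mathbb E^\vee\to K$. Over an irreducible curve, line bundles form a dense orbit in the fiber. Over a vine curve $C_1\cup C_2$ with one node, the fiber is $\operatorname{Pic}^aC_1\times\operatorname{Pic}^bC_2$ for some $a,b$, whether or not the type is degenerate. This is a single orbit. Hence $\alpha$ is an isomorphism in codimension one, and therefore everywhere.

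Taking determinants and using $D=f^*\Delta$ gives $\omega_X$. The cohomology of a Jacobian is the exterior algebra on $H^1$ of the curve, so the last formula follows from 1.1.3. ∎

**Proposition 2.2.** *We have $H^1(X,T_X(-\log D))=0$ and $H^2(X,\mathcal O_X)=0$.*

*Proof.* Cup product with $c_1(\omega_{\log})$, followed by the trace and division by $2g-2+n$, splits $\mathcal O_M\to R\pi_*\mathcal O_{\mathcal C}$. So for every vector bundle $V$ on $M$,
$$H^i(\mathcal C,\pi^*V)=H^i(M,V)\oplus H^{i-1}(M,V\otimes\mathbb E^\vee).\tag{2.2}$$
By Lemma 2.1 and the Leray spectral sequence for $f$, it follows that
$$H^1(\mathcal C,\pi^*V)=0\ \Longrightarrow\ H^1(X,f^*V)=0.$$
We apply this to the two ends of (2.1).

The bundle $\pi^*\mathbb E$ is the Hodge bundle of $\overline{\mathcal M}_{g,n+1}$. By (2.2) with one more marking, $H^1(\mathcal C,\pi^*\mathbb E^\vee)$ is a summand of $H^2(\overline{\mathcal M}_{g,n+2},\mathcal O)$. It vanishes by (C).

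For the other end, let $\partial$ be the boundary of $\overline{\mathcal M}_{g,n+1}$ and consider
$$0\to\omega_{\log}^{-1}\to T_{\mathcal C}(-\log\partial)\to\pi^*T_M(-\log\Delta)\to0.$$
By (A), for $n+1$ and $n$ markings respectively, the middle term has no $H^1$ and the left term has no $H^2$. So the right term has no $H^1$. This proves the first assertion.

By (2.2) we have also shown that $H^1(M,\mathbb E^\vee)$ and $H^0(M,\mathbb E^\vee\otimes\mathbb E^\vee)$ vanish. Together with (C), this kills all three Leray terms of $H^2(X,\mathcal O_X)$. ∎

### 2.2. The boundary

Let $\nu:\widetilde D\to X$ be the natural map, and put
$$N=\omega_{\widetilde D}\otimes\nu^*\omega_X^{-1}.$$
This is a maximal Cohen–Macaulay sheaf on $\widetilde D$. Over $U$, where $D$ has normal crossings, it is the normal bundle of $\nu$. We have an exact sequence
$$0\to T_X(-\log D)\to T_X\to\nu_*N\to0.\tag{2.3}$$
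Indeed, it is exact on $U$, and each term is the pushforward of its restriction to $U$. Pushing forward preserves exactness because the first term has depth at least $3$ along $Z$.

**Proposition 2.3.** *If $(g,n)\ne(1,1)$, then $H^1(\widetilde D,N)=0$.*

*Proof.* Since $f$ is flat, $\widetilde D$ maps to the normalization of $\Delta$. Let $B$ be a component of $\Delta^+$, and let $h:V\to B$ be the base change of this map. Cohomology injects under finite étale covers, so it suffices to prove $H^1(V,N)=0$. Note that $\dim B>0$.

Suppose first that $B=\overline{\mathcal M}_{g-1,n+2}$. Adjunction and Lemma 2.1 give
$$N=\omega_{V/B}\otimes h^*(N_\Delta\otimes\lambda^{-1}).$$
Over the interior of $B$, the fiber of $h$ is the normalization of the compactified Jacobian of an irreducible curve with one node. This is a $\mathbb P^1$-bundle over the Jacobian of the normalized curve [OS].

The bundle $\lambda|_B$ is the determinant of the Hodge bundle of $B$. So 1.1.3 gives $h_*\omega_{V/B}=0$ and $R^1h_*\omega_{V/B}=\lambda|_B$. Hence $H^1(V,N)=H^0(B,N_\Delta)$, which vanishes by (B).

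Now suppose that the node is separating. By Remark 1.3(2), we have $V=X\times_MB$ and $N=h^*N_\Delta$. By base change, $h_*\mathcal O_V=\mathcal O_B$ and $R^1h_*\mathcal O_V=\mathbb E^\vee|_B$. We must therefore show that
$$H^1(B,N_\Delta)=0\qquad\text{and}\qquad\operatorname{Hom}(\mathbb E|_B,N_\Delta)=0.$$

The first equality follows from (B) if $\dim B\ge2$. Otherwise $B=\overline{\mathcal M}_{1,1}=\mathbb P(4,6)$ and $N_\Delta=\mathcal O(-1)$, which has no $H^1$. For the second, restrict a nonzero homomorphism to a cover of a general complete intersection curve in $B$. Its image would be a quotient of negative degree of a nef bundle, which is impossible. ∎

**Corollary 2.4.** $H^1(X,T_X)=0$.

*Proof.* If $(g,n)=(1,1)$, then $X\cong\overline{\mathcal M}_{1,2}$, which is rigid by [Ha]. Otherwise apply Propositions 2.2 and 2.3 to (2.3). ∎

This already proves that $X$ is rigid whenever it is smooth, and so for all fine compactifications.

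## 3. Deformations of the singularities

### 3.1. Reduction to vine curves

**Lemma 3.1.** *A section of $\mathcal T^1$ supported in codimension at least $4$ is zero.*

*Proof.* Applying (1.2) locally identifies $\mathcal T^1$ with the local cohomology sheaf $\mathcal H^2_Z(T_X)$. As $T_X$ is reflexive, $\mathcal H^i_Z(T_X)=0$ for $i\le1$. Thus, for a closed subset $Z'\subset Z$,
$$\mathcal H^0_{Z'}(\mathcal T^1)=\mathcal H^2_{Z'}(T_X).$$
Suppose $Z'$ has codimension at least $4$ in $X$. Then the outer terms of (2.3) have depth at least $4$ and $3$ along $Z'$. So $\mathcal H^2_{Z'}(T_X)=0$. ∎

By (1.3), the restriction of $\mathcal T^1$ to $X'$ is a line bundle on the reduced singular locus. Indeed, the Jacobian ideals $(u,v,t_1,t_2)$ and $(u,v,t_1t_2,t_1t_3,t_2t_3)$ are radical.

Let $Z_0$ be a component of $Z$ of codimension $3$. It dominates the image of a gluing map
$$B=\overline{\mathcal M}_{h,A\cup\{a,b\}}\times\overline{\mathcal M}_{h',A^c\cup\{a',b'\}}\longrightarrow M,\qquad h+h'=g-1.$$
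Let $\overline Z$ be the normalization of a component of $Z_0\times_MB$ dominating $Z_0$. It is proper and surjects onto $B$. Let $Z^\circ\subset\overline Z$ be the preimage of $X'$. Its complement has codimension at least $2$.

Let $\delta$ be the sum of the boundary divisors of $B$ whose node separates $a$ from $b$, or $a'$ from $b'$. Put
$$L=\mathcal O_B(\delta-\psi_a-\psi_b-\psi_{a'}-\psi_{b'}).$$

**Lemma 3.2.** *There is an injection $\mathcal T^1|_{Z^\circ}\to L|_{Z^\circ}$. It vanishes at every point over $\delta$ at which $m=2$ in (1.3).*

*Proof.* Number the nodes so that the gluing map creates nodes $1$ and $2$. Locally, $Z^\circ$ is the branch $u=v=t_1=t_2=0$ of $Z$. Let $N_i$ be the normal bundle of $\{t_i=0\}$ in $M$. Then $L=N_1\otimes N_2(\delta)$.

The sheaf $\mathcal T^1$ is the cokernel of the Kodaira–Spencer map
$$\kappa:f^*T_M\to\mathcal Ext^1(\Omega_{X/M},\mathcal O_X).$$
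Locally the target is $\mathcal O_X/(u,v)$, and $\kappa(\xi)=\xi(t_1\cdots t_m)$. On the locus $u=v=t_1=0$, the map $\kappa$ kills the vector fields tangent to $t_1=0$. It therefore factors through $N_1$. The resulting map vanishes along $t_2=0$, and its first derivative there is a map
$$N_1\otimes N_2\longrightarrow\mathcal T^1|_{Z^\circ}.$$
This construction is independent of coordinates, so it is global on $Z^\circ$. In coordinates it is multiplication by $1$ if $m=2$, and by $t_3$ if $m=3$. Thus
$$\mathcal T^1|_{Z^\circ}=N_1\otimes N_2(\rho),$$
where $\rho$ is the reduced divisor on which $m=3$.

At a point of $\rho$, any two of the three nodes disconnect the curve. So node $3$ separates $a$ from $b$, or $a'$ from $b'$. Hence $\rho$ is bounded above by the pullback of $\delta$. Both assertions follow. ∎

**Proposition 3.3.** *If $g\ge2$, then $H^0(X,\mathcal T^1)=0$. If $g=1$, this space has dimension at most one. In that case it vanishes unless $n\ge2$ and all vine types with two nodes are degenerate.*

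*Proof.* Let $s$ be a nonzero section. By Lemma 3.1, it is generically nonzero on some component $Z_0$ as above. By Lemma 3.2 and normality, it gives a nonzero section $\bar s$ of the pullback of $L$ to $\overline Z$.

Let $g\ge2$. We may assume $h\ge1$. Fix a general point of $B$, and let $b$ move along its curve while all other data stay fixed. This gives a complete curve $\gamma$ in $B$ with
$$\psi_a\cdot\gamma=1,\qquad\psi_b\cdot\gamma=2h-1+|A|,\qquad\delta\cdot\gamma=|A|.$$
Thus $L\cdot\gamma=-2h<0$. A general point of $\overline Z$ lies on a complete irreducible curve dominating such a $\gamma$. So $\bar s=0$, a contradiction.

Let $g=1$. Then $h=h'=0$, and $A$ is a nonempty proper subset of $\{1,\dots,n\}$. Over a vine curve of this type, a sheaf of $\mathcal J$ that fails to be free at both nodes exists only if the type is degenerate. It is then unique, since $\sigma$ fixes the degrees of its two summands. So we may write $Z_0=Z_A=Z_{A^c}$.

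In genus zero, $\psi_a+\psi_b$ is the sum of the boundary divisors separating $a$ from $b$. Hence $L$ is trivial and $\bar s$ is a nonzero constant. By Lemma 3.2, $s$ vanishes nowhere on $Z^\circ$, and $m=3$ at all points of $Z^\circ$ over $\delta$.

Take a partition $A=A_1\sqcup A_2$ into nonempty sets. The corresponding component of $\delta$ is dominated by a divisor of $\overline Z$, and this divisor meets $Z^\circ$. Its general point lies over a cycle of three rational curves marked by $A_1$, $A_2$ and $A^c$. The three branches of $Z$ there belong to $Z_{A_1}$, $Z_{A_2}$ and $Z_A$. Since $s$ generates $\mathcal T^1$ at that point, it is nonzero on all three.

The family of sets $A$ for which $Z_A$ exists and $s|_{Z_A}\neq0$ is therefore closed under complements and nonempty subsets. It contains a singleton $\{i\}$, hence all nonempty sets avoiding $i$, hence all nonempty proper subsets. So every type with two nodes is degenerate.

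Finally, we have shown that every nonzero section is nonzero at every point of every $Z^\circ$. Evaluation at one such point is therefore injective on $H^0(X,\mathcal T^1)$. ∎

### 3.2. The exception in genus one

**Example 3.4.** Let $g=1$ and $n\ge2$. The *Weierstrass model* is
$$W=\overline{\mathcal M}_{1,n}\times_{\overline{\mathcal M}_{1,1}}\overline{\mathcal M}_{1,2}.$$
It is the family of plane cubics $y^2=x^3+a_4x+a_6$, where $a_i\in H^0(M,\lambda^i)$. Near a vine curve with two nodes the discriminant is $t_1t_2$, so $W$ is singular. Consider the deformation
$$W_\epsilon:\quad y^2=x^3+a_4x+(1+\epsilon)a_6.$$
Its class in $\mathcal T^1$ is $a_6$, which is a unit along the discriminant. So the deformation is nontrivial to first order.

For general $\epsilon$, the discriminant of $W_\epsilon$ is a smooth fiber of $M\to\overline{\mathcal M}_{1,1}$. Hence $W_\epsilon$ is smooth.

**Theorem 3.5.** *Let $X$ be a compactified universal Jacobian space over $\overline{\mathcal M}_{g,n}$. Then $X$ is rigid unless $g=1$, $n\ge2$ and $X\cong W$. In that case $X$ is smoothable and*
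$$\dim\operatorname{Ext}^1(\Omega_X,\mathcal O_X)=1.$$

*Proof.* By (1.1), Corollary 2.4, Proposition 3.3 and Example 3.4, only one point remains. We must show that $X\cong W$ when $g=1$ and all types with two nodes are degenerate.

Write $\sigma(A)$ for the value of $\sigma$ on the side marked by $A$. By 1.2, the values of $\sigma$ on the parts of any partition into two or three nonempty sets add up to $\chi$. Hence
$$\sigma(A)=\sum_{i\in A}\sigma(\{i\}),\qquad \chi=\sum_{i=1}^n\sigma(\{i\}).$$
After twisting by the markings, we may assume that all these integers vanish. By 1.2 again, we may assume that $\sigma$ vanishes identically.

The inverse determinant of cohomology then descends to an $f$-ample line bundle $\Theta$ on $X$. This is the polarization recalled in [Vi, §1], for the trivial polarizing bundle. Over smooth curves, $\Theta$ is the line bundle of the zero section.

Over each generic point of $\Delta$, both $X$ and $W$ are regular with integral fibers. So both are the minimal regular model there, and they are isomorphic outside a subset of codimension two in $M$. Under this isomorphism, $\Theta$ differs from the line bundle of the zero section of $W$ by a pullback from $M$.

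Since $X$ and $W$ are normal and flat over $M$, their relative section algebras are determined outside codimension two. Taking relative $\operatorname{Proj}$ gives $X\cong W$. ∎

## 4. The Artin stacks and the coarse spaces

### 4.1. The Artin stacks

**Theorem 4.1.** *The stacks $\mathcal P$ and $\mathcal J$ are rigid for every $(g,n)$ and every stability condition.*

*Proof.* We begin with $\mathcal P$. If $(g,n)=(1,1)$, then $\mathcal P=X$, so we exclude this case.

Let $q:\mathcal P\to X$ be the good moduli morphism. Recall that $q_*$ is exact and $q_*\mathcal O_{\mathcal P}=\mathcal O_X$. The preimage of $\Delta$ in $\mathcal P$ has normal crossings. Let $\mathcal N$ be the pushforward to $\mathcal P$ of the normal bundle of its normalization. There is an exact triangle
$$T^{\log}_{\mathcal P}\to T_{\mathcal P}\to\mathcal N.$$

In the chart of 1.3, $T^{\log}_{\mathcal P}$ is the cone of the map from $\operatorname{Lie}(\operatorname{Aut}(I)/\mathbb G_m)\otimes\mathcal O$ to the logarithmic vector fields on $\operatorname{Spec}R$. Since $\Gamma$ is connected, this map is the inclusion of a subbundle. The quotient is the pullback of the logarithmic tangent bundle of the toric quotient. Hence $T^{\log}_{\mathcal P}=q^*T_X(-\log D)$, which has no $H^1$ by Proposition 2.2.

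Invariant vector fields descend to $X$, so (2.3) gives a map $q_*\mathcal N\to\nu_*N$. We examine it branch by branch. The branch $x_e=0$ contributes $(x_e^{-1}R/R)^{\operatorname{Aut}(I)}$ to $q_*\mathcal N$. This module is spanned by the invariant monomials with $a_e=-1$ and all other exponents nonnegative.

If $e$ is a bridge, there are no such monomials. Otherwise they span $\mathcal O_X(D_e)/\mathcal O_X$, where $D_e$ is the toric divisor with valuation $a_e$. By adjunction, this sheaf is $N|_{D_e}$. The branches $y_e=0$ behave in the same way. A branch $t_e=0$ with $e\notin S$ also contributes the restriction of $N$.

Thus $q_*\mathcal N$ is the pushforward of the restriction of $N$ to a union of connected components of $\widetilde D$. It has no $H^1$ by Proposition 2.3. Therefore $H^1(\mathcal P,T_{\mathcal P})=0$.

Finally, $\mathcal J\to\mathcal P$ is a $\mathbb G_m$-gerbe, so its relative tangent complex is $\mathcal O[1]$. We obtain an exact sequence
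$$H^2(X,\mathcal O_X)\to H^1(\mathcal J,T_{\mathcal J})\to H^1(\mathcal P,T_{\mathcal P}).$$
The first term vanishes by Proposition 2.2. ∎

### 4.2. The coarse spaces

From now on, $g\ge2$ and $g+n\ge4$.

**Lemma 4.2.** *The points of $X$ with nontrivial stabilizer form a closed subset of codimension at least $2$. Each component of codimension $2$ dominates $\Delta_1$.*

*Proof.* Since $f$ is representable, a stabilizer is a subgroup of $\operatorname{Aut}(C)$. A nontrivial automorphism of $C$ remains nontrivial after forgetting the markings and stabilizing. By [DM, Theorem 1.13], it acts nontrivially on the generalized Jacobian, and hence on $H^1(C,\mathcal O_C)$.

By Lemma 2.1, this is the tangent space to the fiber of $f$ at a general point of any of its components. So the automorphism fixes no component pointwise. The lemma follows from (D) and the flatness of $f$. ∎

**Theorem 4.3.** *If $g\ge2$ and $g+n\ge4$, the coarse space $Y$ is rigid.*

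*Proof.* Let $F\subset U$ be the union of the components of codimension $2$ in Lemma 4.2. The part of $U$ with trivial stabilizers is a smooth open subset of $Y$. Its complement in $U\setminus F$ has codimension at least $3$. So (1.2) gives an injection
$$\operatorname{Ext}^1(\Omega_Y,\mathcal O_Y)\hookrightarrow H^1(U\setminus F,T_U).$$
By Theorem 3.5 and (1.2), we have $H^1(U,T_U)=0$. Hence the group on the right injects into $H^0(U,\mathcal H^2_F(T_U))$. Since $U$ is smooth, a section of $\mathcal H^2_F(T_U)$ is determined by its germs at the generic points of $F$.

A general point of $F$ lies over a curve $E\cup_pC'$ with an elliptic tail $E$. It is a point of $\operatorname{Pic}^aE\times\operatorname{Pic}^bC'$ fixed by the involution $\iota$ of $E$. Keep the two line bundles fixed and let $p$ move along $C'$. By properness we obtain a map $\gamma:C'\to X$.

All curves in this family are of compact type and have exactly one unmarked elliptic tail. So $f$ is smooth along $\gamma$. Near $\gamma$, the locus $F$ is the fixed locus of $\iota$, and is therefore smooth.

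By Lemma 2.1, the bundle $\gamma^*T_X$ is an extension of $\gamma^*f^*T_M$ by a trivial bundle. Using the gluing map of $\Delta_1$ and the map forgetting $p$, we see that $\gamma^*T_X$ has a filtration whose quotients are trivial bundles, $T_{C'}$ and $N_\Delta$. Their degrees are all at most zero, and
$$\deg N_\Delta=-(2g-4+n)<0.$$
The normal bundle $N_F$ is the $(-1)$-eigenbundle of $\iota$. Along $\gamma$ its two graded pieces are $N_\Delta$ and the trivial bundle with fiber $H^1(E,\mathcal O_E)$. Consequently, for each $j\ge0$, the pullback by $\gamma$ of
$$T_U|_F\otimes\det N_F\otimes\operatorname{Sym}^jN_F\tag{4.1}$$
is filtered by line bundles of negative degree.

The curves $\gamma$ lie in the smooth locus of $F$ and pass through its general points. So the bundles (4.1) have no sections on that locus. They are the graded pieces of the exhaustive filtration of $\mathcal H^2_F(T_U)$ by order of pole. Hence $H^0(U,\mathcal H^2_F(T_U))=0$. ∎

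By Example 1.2, we obtain the following.

**Corollary 4.4.** *For every $g\ge4$ and every $d\in\mathbb Z$, the projective variety $\overline P_{d,g}$ is rigid.*

## References

[AC] E. Arbarello, M. Cornalba, *Calculating cohomology groups of moduli spaces of curves via algebraic geometry*, Publ. Math. IHÉS 88 (1998).

[Ao] M. Aoki, *Deformation theory of algebraic stacks*, Compos. Math. 141 (2005).

[Ca] L. Caporaso, *A compactification of the universal Picard variety over the moduli space of stable curves*, J. Amer. Math. Soc. 7 (1994).

[CMKV] S. Casalaina-Martin, J. L. Kass, F. Viviani, *The local structure of compactified Jacobians*, Proc. London Math. Soc. 110 (2015).

[DM] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

[EP] E. Esteves, M. Pacini, *Semistable modifications of families of curves and compactified Jacobians*, Ark. Mat. 54 (2016).

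[FPV] M. Fava, N. Pagani, F. Viviani, *A complete classification of modular compactifications of the universal Jacobian*, arXiv:2603.05455.

[Ha] P. Hacking, *The moduli space of curves is rigid*, Algebra Number Theory 2 (2008).

[Ko] J. Kollár, *Higher direct images of dualizing sheaves II*, Ann. of Math. 124 (1986).

[KP] J. L. Kass, N. Pagani, *The stability space of compactified universal Jacobians*, Trans. Amer. Math. Soc. 372 (2019).

[Me1] M. Melo, *Compactified Picard stacks over $\overline{\mathcal M}_g$*, Math. Z. 263 (2009).

[Me2] M. Melo, *Universal compactified Jacobians*, Port. Math. 76 (2019).

[Na] N. Nakayama, *Hodge filtrations and the higher direct images of canonical sheaves*, Invent. Math. 85 (1986).

[OS] T. Oda, C. S. Seshadri, *Compactifications of the generalized Jacobian variety*, Trans. Amer. Math. Soc. 253 (1979).

[Sc] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).

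[Vi] F. Viviani, *On the projectivity of compactified universal Jacobians*, arXiv:2608.21994.
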